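\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}

\title[Twisted Milnor hypersurfaces and the five lemma]
{The motivic Lefschetz theorem for twisted Milnor hypersurfaces,
by the five lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong and Zainoulline decomposed, up to a phantom summand, the Chow motive
of a hyperplane section $Y$ of the twisted Milnor hypersurface $X$ of a
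cyclic algebra $A$ with maximal subfield $L$. We give a short proof. The
complement $X\setminus Y$ is an affine bundle over
$\SB(A)\setminus\Spec L$, and the five lemma, applied to the two
localization sequences, gives the decomposition. No intersection number is
computed and no phantom appears. The proof works over any field, for any
central simple algebra, and without assuming that $L$ is Galois.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $A$ a central simple $F$-algebra of degree $n\ge2$.
Let $u\in A$ be such that $L=F[u]$ is an \'etale algebra of dimension $n$.
The twisted Milnor hypersurface of $A$ and its hyperplane section are
\[
X=\{I_1\subset I_{n-1}\subset A\},\qquad
Y=\{(I_1\subset I_{n-1})\in X : uI_1\subset I_{n-1}\},
\]
where $I_d$ is a right ideal of reduced dimension $d$. We write $\SB(A)$
for the Severi--Brauer variety, $\M(-)$ for the Chow motive with integer
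coefficients, and $(i)$ for the twist by the $i$-th power of the Lefschetz
motive.

\begin{theorem}\label{main}
The variety $Y$ is smooth, and
\[
\M(Y)\;\cong\;\bigoplus_{i=0}^{n-3}\M(\SB(A))(i)\ \oplus\ \M(\Spec L)(n-2).
\]
\end{theorem}

The main theorem of Xiong and Zainoulline \cite{XZ} is the case where
$A=F\langle u,v\rangle/(u^n-a,\ v^n-b,\ uv-\zeta vu)$, with $\zeta\in F$ a
primitive $n$-th root of unity and $L=F(\sqrt[n]{a})$ a cyclic extension of
degree $n$. It is stated there up to a phantom, that is, a summand which
vanishes over $L$.

\subsection*{Previous results}
The proof in \cite{XZ} splits off the Severi--Brauer summands by explicit
projectors. It finds the last summand from the Galois action on
torus-equivariant Chow groups, using a fixed-point formula and a rank
computation of Benedetti and Perrin.

Marth \cite{Ma} proved Theorem~\ref{main}, without phantoms, when $A$ is
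split and $L$ is a product of copies of one Galois extension. He realizes
$\Spec L$ as the zero locus of a section of a vector bundle, finds
generators of the Chow groups by stratifying $Y$, and proves their
independence by equivariant localization. Building on this, De Clercq,
Marth and Zainoulline \cite{DMZ} proved Rost nilpotence for a class of
twisted sections which includes those of \cite{XZ}; this removes the
phantom. Kumallagov \cite{Ku} gave an explicit nilpotence exponent.

The shortest route that we know from the existing literature goes through
Jiang's Cayley trick for Chow groups and motives \cite[\S3.1]{Ji}. It
contains Proposition~\ref{cayley} below, and so implies
Theorem~\ref{main} once the identifications of Section~\ref{algebra} are
made. Jiang's proof follows that of the blow-up formula. It has four
ingredients: a key formula obtained by excess intersection, explicit
projectors, a self-intersection computed from a normal bundle, and a
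generation argument on a stratification of $Y$.

\subsection*{What is new}
The contribution of this note is the proof. Each of \cite{XZ,Ma,Ji} shows
that certain classes generate the Chow groups of $Y$, and separately
computes a self-intersection to show that they are independent. We need
neither step. We look at the complement of $Y$, and one application of the
five lemma gives injectivity and surjectivity together. The argument uses
no projectors, normal bundles, excess intersection, group actions, rank
counts or nilpotence theorems. It uses instead the textbook continuation to
the left of the localization sequence for Chow groups. No result of the
papers above is assumed. Theorem~\ref{main} also drops the restrictions on
$F$, $A$ and $L$ made in \cite{XZ,Ma,DMZ}.

The geometric ingredients have precedents. The affine bundle is the
classical starting point of the Cayley trick in Hodge theory; see
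\cite{Mav} and the references there. The map $\Phi$ below is the one used
in \cite{Ji,Ma}. The description of $X$ as a projective bundle over
$\SB(A)$ appears in \cite{CPSZ,XZ}.

\section{Standard facts}

Varieties are equidimensional, but need not be connected. For a separated
scheme $V$ of finite type over $F$, let $C(V)$ be the cycle complex of
Milnor $K$-groups \cite[\S49]{EKM}, \cite{Ro}:
\[
\cdots\longrightarrow\bigoplus_{x\in V}K_2(F(x))
\longrightarrow\bigoplus_{x\in V}F(x)^\times
\xrightarrow{\ \mathrm{div}\ }\bigoplus_{x\in V}\mathbb{Z}.
\]
Let $H_m(V)$ be its homology at the term involving $K_m$. In the notation
of \cite{EKM}, this is $\bigoplus_p A_p(V,K_{m-p})$. Thus $H_0(V)$ is the
total Chow group $\CH(V)$. We need the following three facts, and only for
$m=0,1$. They hold over every field.

\begin{enumerate}
\item[(A)] \emph{Localization} \cite[\S\S49, 52]{EKM}. If $D\subset V$ is
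closed, then $C(D)$ is a subcomplex of $C(V)$ with quotient
$C(V\setminus D)$. This gives an exact sequence
\[
H_1(V)\to H_1(V\setminus D)\xrightarrow{\partial}\CH(D)\to\CH(V)
\to\CH(V\setminus D).
\]
A flat morphism $f\colon V'\to V$ of constant relative dimension induces,
functorially, a map of complexes $f^*\colon C(V)\to C(V')$. Its restriction
to $C(D)$ is the flat pull-back $C(D)\to C(f^{-1}D)$.

\item[(B)] \emph{Homotopy invariance} \cite[Theorem 52.13]{EKM}. If
$f\colon V'\to V$ is a Zariski locally trivial fibration with fibre
$\mathbb{A}^d$, then $f^*\colon H_m(V)\to H_m(V')$ is bijective.

\item[(C)] \emph{Projective bundle theorem}
\cite[\S53, Theorem 53.10]{EKM}. The first Chern class of a line bundle
acts on $H_m$. This action commutes with restriction to open subsets and is
zero for a trivial bundle. Let $q\colon\PP(E)\to V$ be the bundle of
hyperplanes in a vector bundle $E$ of rank $r$, with universal quotient
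$q^*E\to\OO(1)$, and put $h=c_1(\OO(1))$. Then
\[
\Psi\colon H_m(V)^{r}\to H_m(\PP(E)),\qquad
\Psi(a_0,\dots,a_{r-1})=\sum_{i=0}^{r-1}h^i\,q^*a_i
\]
is bijective.
\end{enumerate}

For motives we use Manin's convention, so that
\[
\Hom\bigl(\M(T)(j),\M(V)(i)\bigr)=\CH^{\dim T+j-i}(T\times V)
\]
for smooth projective $T$ and $V$. By Yoneda's lemma, a morphism $\Phi$
between finite direct sums of motives of the form $\M(V)(i)$ is an
isomorphism if $\id_T\otimes\Phi$ is bijective on Chow groups for every
smooth projective $T$. This is Manin's identity principle \cite[\S3]{Man}.

\section{Hyperplane sections of projective bundles}

In this section $X$ and $Y$ denote more general varieties than in the
introduction.

\begin{proposition}\label{cayley}
Let $S$ be a smooth projective variety, $E$ a vector bundle of rank
$r\ge1$ on $S$, and $s$ a section of $E$ whose zero scheme $Z$ is smooth of
codimension $r$. Let $q\colon X=\PP(E)\to S$ be the projection. Let
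$Y\subset X$ be the scheme of hyperplanes containing $s$, that is, the zero
scheme of the image of $s$ in $\OO(1)$. Then $Y$ is a smooth divisor, and
\[
\M(Y)\;\cong\;\M(Z)(r-1)\ \oplus\ \bigoplus_{i=0}^{r-2}\M(S)(i).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the complement of $Y$.}
Trivialize $E$ locally and write $s=(s_1,\dots,s_r)$. In homogeneous fibre
coordinates $y=(y_1,\dots,y_r)\ne0$, the equation of $Y$ is
$\sum s_iy_i=0$. The differential $\sum s_i\,dy_i+\sum y_i\,ds_i$ never
vanishes: off $Z$ some $s_i$ is nonzero, and on $Z$ the $ds_i$ are linearly
independent. So $Y$ is a smooth divisor. It contains $P=q^{-1}(Z)$ in
codimension $r-1$.

On $X\setminus Y$ we can normalize $y$ by $\sum s_iy_i=1$, and where $s_i$
is invertible this equation can be solved for $y_i$. Hence $q$ restricts to
a Zariski locally trivial fibration
\[
g\colon X\setminus Y\longrightarrow S\setminus Z
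\]
with fibre $\mathbb{A}^{r-1}$.

\smallskip
\emph{Step 2: the five lemma.}
Let $p\colon P\to Z$ be the projection, and let $j\colon P\to Y$,
$\iota\colon Y\to X$ and $k\colon Z\to S$ be the inclusions. Define
\begin{equation}\label{phi}
\begin{gathered}
\Phi\colon\CH(Z)\oplus\CH(S)^{r-1}\longrightarrow\CH(Y),\\
\Phi(z,a_1,\dots,a_{r-1})
=j_*p^*z+\sum_{i=1}^{r-1}\iota^*\bigl(h^{i-1}q^*a_i\bigr).
\end{gathered}
\end{equation}
Put $\rho(a_0,\dots,a_{r-1})=a_0|_{S\setminus Z}$, and consider the diagram
{\small
\[
\minCDarrowwidth14pt
\begin{CD}
H_1(S)^r @>{\rho}>> H_1(S\setminus Z) @>{(\partial,0)}>>
\CH(Z)\oplus\CH(S)^{r-1} @>{k_*\oplus\id}>> \CH(S)^r @>{\rho}>>
\CH(S\setminus Z)\\
@VV{\Psi}V @VV{g^*}V @VV{\Phi}V @VV{\Psi}V @VV{g^*}V\\
H_1(X) @>>> H_1(X\setminus Y) @>{\partial}>> \CH(Y) @>{\iota_*}>>
\CH(X) @>>> \CH(X\setminus Y).
\end{CD}
\]
}%
The bottom row is the localization sequence of $Y\subset X$. The top row is
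the direct sum of the localization sequence of $Z\subset S$ and the exact
sequence
\[
H_1(S)^{r-1}\to0\to\CH(S)^{r-1}\xrightarrow{\id}\CH(S)^{r-1}\to0 .
\]
So both rows are exact. We check that the four squares commute.

The bundle $\OO(1)$ is trivial on $X\setminus Y$, so $h$ acts there as
zero. Only the term $q^*a_0$ of $\Psi$ survives restriction to
$X\setminus Y$, which gives the first and fourth squares.

By (A), the map of complexes $q^*\colon C(S)\to C(X)$ restricts to
$j_*p^*\colon C(Z)\to C(Y)$ and induces $g^*$ on the quotients. Therefore
\[
\partial g^*=j_*p^*\partial
\qquad\text{and}\qquad
\iota_*j_*p^*=q^*k_* .
\]
The first equality is the second square. Since $[Y]=h$, the operator
$\iota_*\iota^*$ on $\CH(X)$ is multiplication by $h$. With the second
equality, this gives the third square:
\[
\iota_*\Phi(z,a_1,\dots,a_{r-1})
=q^*k_*z+\sum_{i=1}^{r-1}h^iq^*a_i
=\Psi(k_*z,a_1,\dots,a_{r-1}).
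\]

Both maps $g^*$ are bijective by Step 1 and (B), and both maps $\Psi$ are
bijective by (C). By the five lemma, $\Phi$ is bijective.

\smallskip
\emph{Step 3: motives.}
The varieties $Z$, $P$, $S$, $X$ and $Y$ are smooth and projective.
Pull-backs, push-forwards and multiplication by $h$ are therefore given by
correspondences, and \eqref{phi} defines a morphism
\[
\Phi\colon\M(Z)(r-1)\oplus\bigoplus_{i=1}^{r-1}\M(S)(i-1)
\longrightarrow\M(Y).
\]
The twists record that $j_*p^*$ raises codimension by $r-1$ and that
$\iota^*h^{i-1}q^*$ raises it by $i-1$. For a smooth projective $T$, the
action of $\id_T\otimes\Phi$ on Chow groups is the map \eqref{phi} for the
pull-back of $(E,s)$ to $T\times S$. This pull-back satisfies the
hypotheses of the proposition, so the action is bijective by Step 2. By the
identity principle, $\Phi$ is an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{algebra}

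Let $X$ and $Y$ again be as in the introduction. Let $S=\SB(A)$, let
$\II\subset A_S=A\otimes_F\OO_S$ be the tautological right ideal, and put
\[
E=\mathcal{H}om_{A_S}(\II,\,A_S/\II).
\]
Left multiplication by $u$ is right $A$-linear, so
$x\mapsto ux \bmod \II$ is a section $s$ of $E$. Its zero scheme is
$Z=\{I_1 : uI_1\subset I_1\}$. We claim:
\begin{enumerate}
\item[(i)] $E$ is a vector bundle of rank $n-1$, and the rule
\[
(I_1\subset I_{n-1})\longmapsto
\Hom_A(I_1,I_{n-1}/I_1)\subset\Hom_A(I_1,A/I_1)
\]
defines an isomorphism $X\to\PP(E)$.
\item[(ii)] The algebra $L=F[u]$ acts on $\II|_Z$ by scalars, and the
resulting homomorphism $L\to\OO(Z)$ defines an isomorphism $Z\to\Spec L$.
\end{enumerate}

These constructions are defined over $F$ and commute with field extension,
so both claims can be checked over an algebraic closure. There
$A=\End(V)$, and $u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with
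distinct $\lambda_i$, because the minimal polynomial of $u$ is separable of
degree $n$. We use the Morita equivalence $W\mapsto\Hom(V,W)$ from vector
spaces to right $A$-modules, which also holds in families. It identifies
$S$ with the space $\PP^{n-1}$ of lines $\ell\subset V$, the variety $X$
with the variety of flags $\ell\subset W$ where $W$ is a hyperplane of $V$,
and $E$ with the bundle $\Hom(\ell,V/\ell)$.

The map in (i) becomes $W\mapsto\Hom(\ell,W/\ell)$. Hyperplanes of $V$
containing $\ell$ are the same as hyperplanes of $V/\ell$, and tensoring
with a line bundle does not change a projective bundle. This proves (i).

In homogeneous coordinates on $\PP^{n-1}$, the scheme $Z$ is given by
$x\wedge ux=0$, that is, by the equations
$(\lambda_i-\lambda_j)x_ix_j=0$. On the chart $x_i=1$ they say exactly that
$x_j=0$ for all $j\neq i$. So $Z$ consists of the $n$ coordinate points,
with the reduced structure, and at the $i$-th point $u$ acts on $\II$ by
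the scalar $\lambda_i$. Since $\Spec L$ has become the reduced scheme
$\{\lambda_1,\dots,\lambda_n\}$, this proves (ii).

Return to the field $F$. By (ii), $Z\cong\Spec L$ is smooth of codimension
$n-1$ in $S$. The condition $uI_1\subset I_{n-1}$ says precisely that $s$
lies in the hyperplane $\Hom_A(I_1,I_{n-1}/I_1)$. So (i) identifies $Y$
with the scheme of hyperplanes containing $s$. Proposition~\ref{cayley},
with $r=n-1$, now gives Theorem~\ref{main}. \qed

\begin{remark}
The summand $\M(\Spec L)(n-2)$ is carried by $P=q^{-1}(Z)$. Over a
separable closure, $P$ is a disjoint union of $n$ copies of $\PP^{n-2}$,
one over each eigenline of $u$. Their classes are independent because
$\Phi$ is injective, and the Galois group permutes them as it permutes the
eigenvalues. This accounts for the nontrivial monodromy action on the
middle Chow group found in \cite{XZ}.
\end{remark}

\begin{thebibliography}{CPSZ}

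\bibitem[CPSZ]{CPSZ}
B.~Calm\`es, V.~Petrov, N.~Semenov, K.~Zainoulline,
\emph{Chow motives of twisted flag varieties},
Compos. Math. \textbf{142} (2006), 1063--1080.

\bibitem[DMZ]{DMZ}
C.~De Clercq, E.~Marth, K.~Zainoulline,
\emph{Rost nilpotence for twisted Milnor hypersurfaces},
arXiv:2510.07095.

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
Colloquium Publications \textbf{56}, Amer. Math. Soc., 2008.

\bibitem[Ji]{Ji}
Q.~Jiang,
\emph{On the Chow theory of projectivizations},
arXiv:1910.06730.

\bibitem[Ku]{Ku}
D.~Kumallagov,
\emph{Uniform Rost nilpotence and birational motives},
arXiv:2609.20228.

\bibitem[Man]{Man}
Yu.~I.~Manin,
\emph{Correspondences, motifs and monoidal transformations},
Math. USSR Sb. \textbf{6} (1968), 439--470.

\bibitem[Mar]{Ma}
E.~Marth,
\emph{Motives of certain hyperplane sections of Milnor hypersurfaces},
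arXiv:2507.05434.

\bibitem[Mav]{Mav}
A.~R.~Mavlyutov,
\emph{Cohomology of complete intersections in toric varieties},
Pacific J. Math. \textbf{191} (1999), 133--144.

\bibitem[Ro]{Ro}
M.~Rost,
\emph{Chow groups with coefficients},
Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[XZ]{XZ}
R.~Xiong, K.~Zainoulline,
\emph{Motivic Lefschetz theorem for twisted Milnor hypersurfaces},
arXiv:2404.07314.

\end{thebibliography}

\end{document}
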